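# The price of delay in real-time communication over noisy channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov source is sent in real time over a discrete memoryless channel without feedback, and each symbol must be reproduced within delay Δ. We show that the optimal expected distortion exceeds Shannon's limit by $(1+o(1))\lambda^{-1}\sqrt{\rho V\ln\Delta/\Delta}$. Here $V$ is the channel dispersion, $\rho$ is the number of channel uses per source symbol, and $-\lambda$ is the slope of the rate–distortion function. The formula holds unless $\lambda$ lies in an explicit finite set. It also holds for block codes of length Δ, which settles the convergence-rate problem of joint source–channel coding outside that set. The main tool is a rigidity theorem: every asymptotically optimal code is digital, in the sense that the receiver can recover almost all channel inputs.

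## 1. Introduction

### 1.1 Model

All alphabets are finite and logarithms are natural. The source $X_1,X_2,\dots\in\mathcal X$ is a stationary Markov chain with positive transition probabilities. This includes i.i.d. sources. The distortion $d:\mathcal X\times\mathcal T\to[0,d_{\max}]$ is extended additively to words. The distortion–rate function is

$$D(R)=\lim_k D_k(R)=\inf_k D_k(R),\qquad D_k(R)=\min\{\tfrac1k E\,d(X^k,T^k): I(X^k;T^k)\le kR\}.$$

The channel $W:\mathcal Z\to\mathcal Y$ is memoryless, with capacity $C$ and capacity-achieving output law $Q$. Without changing the problem, we assume that the rows of $W$ are distinct and that no two columns $d(\cdot,t)$ differ by a constant.

Put $\imath(z,y)=\ln\frac{W(y|z)}{Q(y)}$, and let $V_z$ be its variance under $W(\cdot|z)$. We assume that the dispersion $V=\sum_zP(z)V_z$ is positive and is the same for all capacity-achieving input laws $P$. The second condition is automatic when $P$ is unique.

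With $\rho>0$ channel uses per source symbol, Shannon's limit is $D^*=D(\rho C)$. We assume $D^*>E\min_t d(X_1,t)$. The left derivative of $D$ at $\rho C$ is then finite and negative, and we call it $-1/\lambda$.

In a **real-time system with delay Δ**, the encoder sees $X_u$ in slot $u$. It then sends the inputs $Z_i$ with $\lfloor\rho(u-1)\rfloor<i\le\lfloor\rho u\rfloor$, as functions of $X^u$. The receiver produces the estimate $T_j$ of $X_j$ from the outputs of slots $1,\dots,j+\Delta$. Both may be time-varying, have unlimited memory, and use shared or private randomness. Define

$$D_{\rm rt}(\Delta)=\inf\ \liminf_{N\to\infty}\frac1N\sum_{j\le N}E\,d(X_j,T_j).$$

Let $D_{\rm blk}(k)$ be the least expected distortion per symbol of a block code that sends $X^k$ in $\lfloor\rho k\rfloor$ channel uses.

### 1.2 Previous results

The decision-theoretic approach to real-time coding gives the structure of optimal systems [2, 3, 4]. Mahajan and Teneketzis [1] gave a dynamic program for jointly optimal designs without feedback. Asnani and Weissman [5] gave optimality equations and computable bounds for the distortion as a function of lookahead. These results do not determine how much a given delay constraint costs.

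That question has been open even for block codes and i.i.d. sources.

* Pilc [6] proved in 1968 that $D_{\rm blk}(k)-D^*=O(\sqrt{\ln k/k})$, and gave a lower bound of order $1/k$.
* Kochman, Ordentlich and Polyanskiy [7] proved the lower bound $\Omega(k^{-1/2})$ for fair bits over a binary symmetric channel with $\rho>1$. To our knowledge this is the best previous converse. Their method does not cover $\rho<1$, and they leave the correct order open in both cases.
* Faster convergence does occur. The gap is zero for matched source–channel pairs [8]. It is $O(\ln k/k)$ for noiseless channels [9], and for variable-length codes with feedback [10].

Sharp results are known for criteria based on error probabilities, such as excess distortion [11] and the streaming of messages [12, 13]. They do not give a converse for expected distortion, because a code might offset bad channel realizations against good ones. Uncoded transmission over a matched channel does exactly that.

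### 1.3 New results

Call $\lambda$ **resonant** if there are $t\ne t'$ in $\mathcal T$, outputs $y,y'$, and a map $z:\mathcal X\to\mathcal Z$ with $W(y|z(a))W(y'|z(a))>0$ for all $a$, such that

$$a\ \mapsto\ \ln\frac{W(y'|z(a))}{W(y|z(a))}+\lambda\,[d(a,t')-d(a,t)]\quad\text{is constant on }\mathcal X.\tag{1}$$

This is a two-output fragment of the matching condition of [8]. Each choice of $(t,t',y,y',z)$ allows at most one $\lambda$. So for given $W$ and $d$, only finitely many slopes are resonant.

**Theorem 1.** *If $\lambda$ is not resonant, then*

$$D_{\rm rt}(\Delta)-D^*\sim\frac1\lambda\sqrt{\frac{\rho V\ln\Delta}{\Delta}},\qquad D_{\rm blk}(k)-D^*\sim\frac1\lambda\sqrt{\frac{\rho V\ln k}{k}}.$$

*Both rates are attained by separate source and channel coding, using deterministic codes with finite memory.*

Thus the least delay needed to come within $\varepsilon$ of Shannon's limit is asymptotic to $2\rho V\lambda^{-2}\varepsilon^{-2}\ln(1/\varepsilon)$. Joint design cannot improve even the constant. A block code run in real time has delay about $2k$, so block codes need twice the optimal delay.

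The converse rests on a structural fact.

**Theorem 2 (optimal codes are digital).** *If $\lambda$ is not resonant, every sequence of deterministic block codes with distortion tending to $D^*$ satisfies*

$$H(T^k\mid X^k)=o(k),\qquad \sum_{i\le n} H(Z_i\mid Y^n)=o(k),\qquad n=\lfloor\rho k\rfloor .$$

**Corollary 3 (the cliff effect is unavoidable).** *Let $W=\mathrm{BSC}(p)$ with $0<p<1/2$, and let $\lambda$ be non-resonant. There is $c>0$ with the following property. Suppose a sequence of deterministic block encoders attains $D^*+o(1)$ on $W$. Then for every fixed $p'\in(p,1/2]$ and all large $k$, its distortion on $\mathrm{BSC}(p')$ is at least $D^*+c$, whatever decoder is used.*

**Examples.** For a binary erasure channel no slope is resonant. For binary Hamming distortion and $\mathrm{BSC}(p)$, the only resonant slope is $\ln\frac{1-p}p$.

For fair bits, $\lambda=\ln\frac{1-D^*}{D^*}$, so resonance means $\rho=1$, where the gap is zero. The problem of [7] is therefore settled whenever $D^*>0$: for every $\rho\neq1$,

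$$D_{\rm blk}(k)-D^*\sim\frac{\ln\frac{1-p}{p}}{\ln\frac{1-D^*}{D^*}}\sqrt{\frac{\rho\,p(1-p)\ln k}{k}}.$$

The case $\rho=1$ shows that some exceptional set is necessary. We do not determine the rate for resonant pairs that are not matched.

**Plan.** Section 3 shows that a near-optimal reconstruction is almost unaffected by channel noise. Section 4 deduces that the channel inputs stay decodable when the channel is slightly degraded on a window of length about Δ. Sliding this window along the time axis forces the information rate below the degraded capacity. Section 5 constructs matching codes. The idea of testing a code on nearby channels appears in [7], and change of measure over one delay window appears in [12, 13].

Throughout, $K$ and $c$ are positive constants that may change from line to line and do not depend on the code or its length. We write $h$ for binary entropy and $d_H$ for Hamming distance.

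## 2. The dual rate–distortion problem

Put $\Lambda=\rho C+\lambda D^*$ and

$$\Lambda_k=\min\{I(X^k;T^k)+\lambda E\,d(X^k,T^k)\}.$$

Since $D_k\ge D$ and $D$ is convex, $\Lambda_k\ge k\Lambda$. Product test channels show that $\Lambda_k$ is subadditive.

By the Gibbs variational principle, $\Lambda_k=-\max_\omega E\ln F_\omega(X^k)$. Here $\omega$ ranges over laws on $\mathcal T^k$, and $F_\omega(x)=\sum_t\omega(t)e^{-\lambda d(x,t)}$. Fix a maximizer and define

$$\alpha_k(x)=P(X^k=x)/F_\omega(x),\qquad \nu_t(x)=\alpha_k(x)e^{-\lambda d(x,t)}.$$

Differentiating in the direction of the point mass at $t$ gives the usual optimality condition

$$\sum_x\nu_t(x)\le1\quad\text{for every }t\in\mathcal T^k.\tag2$$

Also $\nu_t(x)\ge e^{-Kk}$ and $E\ln\alpha_k(X^k)=\Lambda_k-H(X^k)$.

Changing one coordinate of $x$ changes $\ln\nu_t(x)$ by at most $K$. Any positive function with this property has *finite energy* once normalized: given any set of other coordinates, each coordinate takes each value with probability at least $c$.

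Let $X=X^k$, let $O$ be any observation, and let $T$ be a function of $O$. Define the *gap*

$$\Gamma=I(X;O)+\lambda E\,d(X,T)-\Lambda_k=E\ln\frac{P(X|O)}{\nu_T(X)}\ \ge 0.\tag3$$

**Lemma 4.** $\sum_x\sqrt{\nu_t(x)\nu_{t'}(x)}\le e^{-c\,d_H(t,t')}$.

*Proof.* Average (2) over the $2^k$ words that take each coordinate from $t$ or from $t'$. This gives

$$\sum_x\sqrt{\nu_t(x)\nu_{t'}(x)}\ \prod_j\cosh\!\Big(\tfrac\lambda2\,[d(x_j,t_j)-d(x_j,t'_j)]\Big)\le1 .$$

Normalize $\sqrt{\nu_t\nu_{t'}}$ to a probability measure. It has finite energy, so the logarithm of the $j$th factor has mean at least $c$ when $t_j\ne t'_j$. Jensen's inequality finishes the proof. ∎

## 3. Rigidity

**Proposition 5.** *Let $\lambda$ be non-resonant. Consider a sequence of systems of the following form, with $k\to\infty$ and $c\le n/k\le K$.*

* *$X=X^k$ is the source, and $U$ is any finite random variable jointly distributed with it.*
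* *$Z_1,\dots,Z_n$ are functions of $\Xi=(X,U)$.*
* *Given $\Xi$, the $Y_i$ are independent with laws $W'(\cdot|Z_i)$. The channel $W'$ has the same support as $W$, and $W'\to W$.*
* *$T=g(O)\in\mathcal T^k$, where $O=(U,Y)$.*

*If $\Gamma=o(k)$, then $H(T|\Xi)=o(k)$.*

*Proof.* Choose $\gamma>0$ with $\gamma\to0$ and $\Gamma\le\gamma k$. Let $w>0$ be a fixed lower bound on the positive entries of $W'$.

For $S\subseteq[n]$, obtain $Y^S$ from $Y$ by redrawing the coordinates in $S$ independently given $\Xi$. Put $T^S=g(U,Y^S)$. The set $S$ may be random, provided that, given $\Xi$, it is independent of $Y$ and of the redrawn values. Then $(\Xi,Y^S)$ has the law of $(\Xi,Y)$.

We have $H(T|\Xi)=H(T|\Xi,T^{[n]})\le H(T|T^{[n]})$. By Fano's inequality it suffices to show that $E\,d_H(T,T^{[n]})=o(k)$. Suppose instead that, along a subsequence,

$$E\,d_H(T,T^{[n]})\ge vk\quad\text{for some fixed }v>0.\tag4$$

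We will derive (1).

**Step 1: the decoder is stable under resampling.** Apply (3) to $T$ and to $T^S$, with observation $(O,Y^S)$, and average the two identities. Jensen's inequality and Lemma 4 give

$$\Gamma+I(X;Y^S|O)=E\ln\frac{P(X|O,Y^S)}{\sqrt{\nu_T(X)\nu_{T^S}(X)}}\ \ge\ c\,E\,d_H(T,T^S).$$

We use this in two ways. First, let $S_\kappa$ contain each index independently with probability $\kappa$. Then $I(X;Y^{S_\kappa}|O)\le\kappa n\ln|\mathcal Y|$, so

$$E\,d_H(T,T^{S_\kappa})\le K(\gamma+\kappa)k.\tag5$$

Second, define the influences

$$\mathrm{Inf}_{ij}=P(T_j\ne T_j^{\{i\}}\mid\Xi).$$

Given $\Xi$ and $S$, the probability that $T_j\neq T_j^S$ equals $1-\sum_tE[P(T_j=t|Y_{S^c})^2]$. This is nondecreasing in $S$, so it is at least $\max_{i\in S}\mathrm{Inf}_{ij}$. If $E|S|\le\sigma n$ with $\sigma\le1/2$, then Fano's inequality gives $H(Y^S|Y)\le Kh(\sigma)n$. Hence

$$E\sum_{j}\max_{i\in S}\mathrm{Inf}_{ij}\le K(\gamma+h(\sigma))\,k.\tag6$$

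**Step 2: many $T_j$ have an influential output.** We use the Majority is Stablest theorem for finite product spaces [14, Theorem 4.4], in the following form.

> For all $w,\kappa,\epsilon\in(0,1)$ there is $\tau>0$ such that the following holds. Let $Y$ have independent coordinates whose atoms have mass at least $w$. Let $\varphi$ be $\{0,1\}$-valued, and suppose that redrawing any one coordinate changes $\varphi$ with probability at most $\tau$. Then
> $$P(\varphi(Y)=1,\ \varphi(Y^{S_\kappa})=0)\ge\Psi_\kappa(E\varphi)-\epsilon .$$
> Here $\Psi_\kappa(u)=P(G_1\le\Phi^{-1}(u)<G_2)$, where $G_1,G_2$ are standard Gaussians with correlation $1-\kappa$ and distribution function $\Phi$.

For $u$ in a compact subset of $(0,1)$ we have $\Psi_\kappa(u)\ge c\sqrt\kappa$.

Fix a small $\kappa$, take $k$ so large that $\gamma\le\kappa$, and let $j$ be uniform on $[k]$. By (4), (5) and Markov's inequality, with probability at least $v/4$ the pair $(\Xi,j)$ satisfies both

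$$P(T_j\ne T_j^{[n]}|\Xi,j)\ge v/2,\qquad P(T_j\ne T_j^{S_\kappa}|\Xi,j)\le K\kappa/v.$$

For such a pair, some indicator $\varphi=1\{T_j=t\}$ has conditional variance at least $v/(2|\mathcal T|)$. If all its influences were at most $\tau$, the theorem with $\epsilon=\kappa$ would give $c(v)\sqrt\kappa-\kappa\le K\kappa/v$. We choose $\kappa$ so small that this is false.

Let $\iota(j)$ be an index $i$ that maximizes $\mathrm{Inf}_{ij}$. It depends only on $(\Xi,j)$. We have found a fixed $\tau>0$ such that the event $\mathcal E=\{\mathrm{Inf}_{\iota(j)j}\ge\tau\}$ has probability at least $v/4$.

**Step 3: hide a few source symbols.** Let $M=\lfloor\min(1/\gamma,\sqrt k)\rfloor$, so that $M\to\infty$. Cut $[k]$ into intervals $b$ with lengths between $M$ and $2M$. Let $b(j)$ be the interval containing $j$. Let $\bar\nu_t$ be the probability measure proportional to $\prod_b\nu_{t_b}(x_b)$, where each factor uses $\alpha_{|b|}$.

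Write $\mu_o=P(X=\cdot\,|O=o)$. By (2), subadditivity and the Markov property,

$$E\,\mathrm{KL}(\mu_O\|\bar\nu_T)\le\Gamma+\Big(\Lambda_k-\sum_b\Lambda_{|b|}\Big)+\Big(\sum_bH(X_b)-H(X)\Big)\le\frac{Kk}M.$$

Expand the left side by the chain rule, in a uniformly random order of the coordinates. One of the last $\lfloor k/\sqrt M\rfloor+1$ terms has expectation at most $K/\sqrt M$. Suppose $r$ terms come after it, so $r\le k/\sqrt M$.

Let $\Pi=(G,\{j\},J)$ be a uniformly random partition of $[k]$ with $|J|=r$, independent of $(\Xi,Y)$. Define

$$\phi_o(x_G)=\big\|\mu_o(X_j=\cdot\,|x_G)-\bar\nu_{g(o)}(X_j=\cdot\,|x_G)\big\|_1 .$$

By the choice of $r$ and Pinsker's inequality,

$$E\,\phi_O(X_G)\le KM^{-1/4}.\tag7$$

Next we show that most channel inputs can be predicted without $X_J$. For each fixed $J$,

$$\sum_iI(Z_i;Y_i\mid X_{J^c},U,Y^{i-1})=I(X_J;Y\mid X_{J^c},U)\le r\ln|\mathcal X|.$$

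The rows of $W'$ are uniformly separated, so Pinsker's inequality gives $I(P,W')\ge c(1-\max_zP(z))$ for every input law $P$. Let $\zeta_i$ be the most likely value of $Z_i$ given $(J,X_{J^c},U,Y^{i-1})$. Then

$$\sum_iP(Z_i\neq\zeta_i)\le Kk/\sqrt M.\tag8$$

**Step 4: find one good configuration.** Write $\iota=\iota(j)$, $Y'=Y^{\{\iota\}}$, $O'=(U,Y')$ and $T'=g(O')$. The triples $(\Pi,\Xi,Y)$ and $(\Pi,\Xi,Y')$ have the same law.

Put $\eta=M^{-1/10}$. Let $p_i$ be the conditional law of $Z_i$ given $U$ and all outputs other than $Y_i$. Define the event

$$B_i=\{\mu_O(Z_i\ne\zeta_i)>\eta^2\}\cup\{p_i(Z_i)<\eta\},$$

which is determined by $(J,\Xi,Y)$. We claim that for large $k$ the following hold together with positive probability:

1. $T_j\neq T'_j$.
2. $T$ and $T'$ agree on $J\cap b(j)$.
3. The means $\mu_O(\phi_O)$ and $\mu_{O'}(\phi_{O'})$ are at most $\eta^2$.
4. $B_\iota$ occurs neither for $Y$ nor for $Y'$.

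By Step 2, $\mathcal E$ and condition 1 hold together with probability at least $\tau v/4$. So it suffices to show that each other condition fails on $\mathcal E$ with probability $o(1)$.

*Condition 2.* Pick an independent uniform index $j_b$ in each interval $b$. Apply (6) to the set of all $\iota(j_b)$, which has at most $k/M$ elements. This gives

$$E\sum_{l\in b(j)}\mathrm{Inf}_{\iota(j)l}\le\frac{2M}k\,E\sum_b\sum_{l\in b}\mathrm{Inf}_{\iota(j_b)l}\le KM\big(\gamma+h(K/M)\big)\le K\ln M.$$

Given $(\Xi,j)$, each $l\neq j$ lies in $J$ with probability at most $2/\sqrt M$. So condition 2 fails with probability at most $K\ln M/\sqrt M$.

*Condition 3.* By (7) and Markov's inequality, it fails with probability at most $KM^{-1/4}\eta^{-2}\to0$.

*Condition 4.* We have $P(p_i(Z_i)<\eta)\le|\mathcal Z|\eta$. Together with (8), this gives $\frac1n\sum_iP(B_i)\le\beta^2$ for some positive $\beta\to0$. The set $S=\{i:P(B_i|J,\Xi)>\beta\}$ therefore has $E|S|\le\beta n$. Given $(J,\Xi)$, the index $j$ is uniform on at least $k/2$ values and is independent of $Y$. So (6) yields

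$$P(\mathcal E,\ \iota\in S)\le K\tau^{-1}(\gamma+h(\beta))\to0,$$

while $P(B_\iota,\ \iota\notin S)\le\beta$. The same bounds hold for $Y'$. This proves the claim.

**Step 5: a good configuration forces resonance.** Fix a realization satisfying conditions 1–4. Write $i=\iota$, $y=Y_i$, $y'=Y'_i$, $t=T$, $t'=T'$, $\mu=\mu_O$ and $\mu'=\mu_{O'}$. Let $z_0$ be the realized value of $Z_i$.

From now on only $X$ varies. Let $\pi$ be its conditional law given the realized $U$ and the realized outputs other than $Y_i$. By Bayes' rule,

$$\mu\propto\pi\cdot W'(y|Z_i),\qquad\mu'\propto\pi\cdot W'(y'|Z_i).\tag9$$

Both $y$ and $y'$ were drawn from $W'(\cdot|z_0)$, and $\pi(Z_i=z_0)\ge\eta$. So both $\mu$ and $\mu'$ dominate $w\eta\,\pi(\cdot\,|Z_i=z_0)$. By conditions 3 and 4, the function

$$\phi_O(x_G)+\phi_{O'}(x_G)+\mu(Z_i\ne\zeta_i|x_G)+\mu'(Z_i\ne\zeta_i|x_G)$$

has mean at most $4\eta/w$ under $\pi(\cdot\,|Z_i=z_0)$. Fix $x_G$ in the support of this measure at which the function is at most $4\eta/w$.

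Let $z(a)$ be the value of $\zeta_i$ when $X_G=x_G$ and $X_j=a$. It is the same for $O$ and $O'$, because $\zeta_i$ does not use $Y_i$. For every $a\in\mathcal X$,

$$\mu(X_j=a,\ Z_i=z(a)\mid x_G)=\bar\nu_t(X_j=a|x_G)+O(\eta),$$

and the same holds with $\mu'$ and $t'$. By finite energy, the right sides are bounded below by a positive constant. In particular, $W(y|z(a))$ and $W(y'|z(a))$ are positive.

Divide the primed identity by the unprimed one. By (9), the ratio of the left sides is a constant times $W'(y'|z(a))/W'(y|z(a))$. For the right sides, put $b=b(j)$. As a function of $x_j=a$,

$$\bar\nu_t(X_j=a|x_G)\ \propto\ e^{-\lambda d(a,t_j)}\sum_{x_{J\cap b}}\alpha_{|b|}(x_b)\,e^{-\lambda d(x_{J\cap b},\,t_{J\cap b})}.$$

By condition 2 the sum is the same for $t$ and $t'$. Therefore

$$\ln\frac{W'(y'|z(a))}{W'(y|z(a))}+\lambda\,[d(a,t'_j)-d(a,t_j)]=\text{const}+O(\eta)\qquad(a\in\mathcal X).$$

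There are finitely many possible tuples $(t_j,t'_j,y,y',z)$, so one of them occurs for infinitely many $k$. It has $t_j\ne t_j'$. Since $\eta\to0$ and $W'\to W$, it satisfies (1). This contradicts non-resonance. ∎

## 4. The converse

### 4.1 Reduction to stages

An *$(m,q)$-system* runs for $N+q-1$ stages. Stage $s$ has a source block $\mathbf X_s$ of length $m$, and channel blocks $\mathbf Z_s,\mathbf Y_s$ of length $n=\lceil\rho m\rceil$. The input $\mathbf Z_s$ is a function of $\mathbf X^s=(\mathbf X_1,\dots,\mathbf X_s)$. For $s\le N$, the reconstruction $\mathbf T_s$ is a function of $\mathbf Y^{s+q-1}$. Write the expected distortion per symbol over these $N$ blocks as $D^*+\varepsilon$.

**Proposition 6.** *Let $\lambda$ be non-resonant and fix $q\ge1$. As $m\to\infty$, uniformly over $(m,q)$-systems with $N\ge m$,*

$$\varepsilon\ge\frac{1-o(1)}\lambda\sqrt{\frac{\rho V\ln m}{qm}}.$$

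This implies both lower bounds of Theorem 1. A repeated block code of length $k$ is a $(k,1)$-system. A real-time system with delay Δ is a $(\lceil\Delta/(q-1)\rceil,q)$-system for each $q\ge2$, and we let $q\to\infty$ after $\Delta\to\infty$. In both cases we pad with dummy channel uses and condition on any randomization.

To prove the proposition, we may assume $\varepsilon\le K\sqrt{\ln m/m}$. Since $\Lambda_{Nm}\ge Nm\Lambda$, the information $I_{\rm tot}$ between all source blocks and all outputs satisfies

$$I_{\rm tot}\ge Nm(\rho C-\lambda\varepsilon).\tag{10}$$

### 4.2 Tilted channels

For $\theta\in[0,1]$, let $W_\theta(y|z)\propto W(y|z)e^{-\theta\imath(z,y)}$ on the support of $W(\cdot|z)$. Taylor expansion, together with $\mathrm{KL}(W(\cdot|z)\|Q)\le C$, gives

$$\mathrm{KL}(W_\theta(\cdot|z)\|W(\cdot|z))=\tfrac12\theta^2V_z+O(\theta^3),\qquad \mathrm{KL}(W_\theta(\cdot|z)\|Q)\le C-\theta V_z+O(\theta^2).$$

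As $\theta\to0$, the capacity-achieving inputs of $W_\theta$ approach the set of those of $W$. Hence the capacity of $W_\theta$ satisfies

$$C(\theta)\le C-\theta V+o(\theta).\tag{11}$$

We also need a derivative bound, of the kind used for generalized EXIT functions [15]. Let $Y$ be a collection of outputs and let $X$ be the whole source word. Let coordinate $i$ use $W_\theta$, with the other channels fixed. Then

$$|\partial_\theta I(X;Y)|\le K\,H(Z_i|Y).\tag{12}$$

Indeed, $H(X|Y)=H(Z_i|Y)+H(X|Z_i,Y_{-i})$, and the last term does not depend on $\theta$. Moreover,

$$\partial_\theta H(Z_i|Y)=-E\big[\partial_\theta\ln W_\theta(Y_i|Z_i)\cdot\ln P(Z_i|Y)\big],$$

and the first factor is bounded.

### 4.3 A local gap controls decodability

Fix $s$ with $q\le s\le N$, and abbreviate

$$A=\mathbf X^{s-q},\quad X=(\mathbf X_{s-q+1},\dots,\mathbf X_s),\quad T=(\mathbf T_{s-q+1},\dots,\mathbf T_s),\quad Y^-=\mathbf Y^{s-1},\quad Y^+=\mathbf Y^{s+q-1}.$$

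Define

$$\xi_s=\ln\frac{P(A,X|Y^+)}{P(A|Y^-)\,\nu_T(X)},\qquad a_s=E\xi_s=H(A|Y^-)-E\ln\nu_T(X)-H(A,X|Y^+).$$

By (2), $Ee^{-\xi_s}\le1$. Hence $a_s\ge0$, and the positive part of $\xi_s$ satisfies $E(\xi_s)_+\le a_s+1$.

**Lemma 7.** *Let each stage use a tilted channel, with the tilt of stage $s$ tending to $0$. If $a_s$, computed under this law, is $o(m)$, then $\sum_{i\le n}H(Z_{s,i}|Y^+)=o(m)$.*

*Proof.* Apply Proposition 5 with $k=qm$ and $Y=\mathbf Y_s$. Let $U$ consist of $A$ and the other blocks of $Y^+$. The gap is

$$\Gamma=a_s-H(A|Y^-)+H(A|Y^+)\le a_s,$$

so $H(T|X,U)=o(m)$. Given $(A,X)$, the block $\mathbf Y_s$ is independent of all other outputs. Therefore

$$I(\mathbf Y_s;T\mid A,X,Y^-)\le I(\mathbf Y_s;T\mid X,U)=o(m).\tag{13}$$

By (2), $H(X|T)\le-E\ln\nu_T(X)$. Since $(T,Y^-,\mathbf Y_s)$ is a function of $Y^+$,

$$I(A,X;\mathbf Y_s\mid T,Y^-)\le H(A|Y^-)+H(X|T)-H(A,X|Y^+)\le a_s=o(m).\tag{14}$$

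Let $F_i=(T,Y^-,Y_{s,1},\dots,Y_{s,i-1})$, which is a function of $Y^+$. Consider three laws for $Y_{s,i}$:

* its law given $F_i$;
* its law given $(F_i,A,X)$;
* the channel row indexed by $Z_{s,i}$.

Apply the chain rule and Pinsker's inequality. By (14), the first two laws are at total variation distance $o(1)$, in expectation and on average over $i$. By (13), so are the last two.

The channel rows are uniformly separated. So the row nearest to the first law identifies $Z_{s,i}$ with average error probability $o(1)$. Fano's inequality completes the proof. ∎

**Proof of Theorem 2.** Take $q=s=N=1$ and no tilt. Then

$$a_1=\Gamma\le k\rho C+\lambda k(D^*+o(1))-k\Lambda=o(k).$$

Apply Proposition 5 and Lemma 7. ∎

**Proof of Corollary 3.** Here $W_\theta$ is a BSC whose crossover probability increases with $\theta$, and a receiver can always simulate a worse BSC. If the corollary fails, a diagonal choice gives encoders with $k\to\infty$, and positive tilts $\theta\to0$, such that:

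* the mutual information on $W$ is at least $k(\rho C-o(\theta))$;
* uniformly in $\theta'\in[0,\theta]$, the best decoder for $W_{\theta'}$ has distortion at most $D^*+o(1)$.

Lemma 7 applies at every such $\theta'$, with $q=s=N=1$. By (12), the mutual information on $W_\theta$ is still at least $k(\rho C-o(\theta))$. This contradicts (11). ∎

### 4.4 Most stages are good

Return to Proposition 6 and the untilted channel. Put $\mathcal I_s=I(\mathbf X^s;\mathbf Y^{s+q-1})$, with $\mathcal I_0=0$. Then

$$a_s=\mathcal I_s-\mathcal I_{s-q}+I(A;X)+\lambda E\,d(X,T)-\Lambda_{qm}.$$

Here $I(A;X)\le\ln|\mathcal X|$, $\Lambda_{qm}\ge qm\Lambda$ and $0\le\mathcal I_s\le(N+q-1)nC$. Summing over $s$ gives

$$\sum_{s=q}^Na_s\le q\lambda Nm\,\varepsilon+K(N+m)\le KN\sqrt{m\ln m}.\tag{15}$$

Let $\hat P_s$ be the empirical distribution of $\mathbf Z_s$. Conditioning on it and using concavity of mutual information gives

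$$I_{\rm tot}\le\sum_sI(\mathbf Z_s;\mathbf Y_s)\le\sum_s\big[n\,E\,I(\hat P_s,W)+|\mathcal Z|\ln(n+1)\big].$$

By (10), the average over $s$ of $E[C-I(\hat P_s,W)]$ tends to $0$. By compactness and our assumption on $V$, so does the average of $E|\sum_z\hat P_s(z)V_z-V|$.

Let $\bar V_s$ be the mean of $V_z$ over the $qn$ inputs of stages $s,\dots,s+q-1$. By (15) and Markov's inequality, there is a sequence $\epsilon_m\to0$ such that all but $o(N)$ stages $s\le N$ satisfy

$$s\ge q,\qquad a_s\le\sqrt m\,\ln m,\qquad E|\bar V_s-V|\le\epsilon_m.$$

Call these stages *good*.

### 4.5 Good stages survive a tilt

Fix $0<\beta_0<\beta<1/2$ and set

$$\theta=\sqrt{\frac{2\beta_0\ln m}{qnV}}.$$

Let $\tilde P$ be the law under which stage $s$ has tilt $\theta'\in[0,\theta]$, stages $s+1,\dots,s+q-1$ have tilt $\theta$, and the other stages have none.

**Lemma 8.** *Uniformly over good $s$ and $\theta'\in[0,\theta]$, we have $\sum_iH(Z_{s,i}|Y^+)=o(m)$ under $\tilde P$.*

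*Proof.* Let $L=d\tilde P/dP$, so that $|\ln L|\le K\theta m$. There is no feedback, so the channel inputs have the same law under $P$ and $\tilde P$.

Under $\tilde P$ and given the inputs, $\ln L$ is a sum of independent terms. Its mean is at most $\beta_0(\bar V_s/V)\ln m+o(1)$, and its variance is $O(\ln m)$. By Chebyshev's inequality,

$$\tilde P(L>m^\beta)=o(1).$$

Keep $\xi_s$ as defined under $P$. We have $\xi_s\le Km-\ln P(Y^+|Y^-)$, and hence $Ee^{\xi_s}\le e^{Km}|\mathcal Y|^{qn}$. It follows that $\tilde Ee^{\xi_s}\le e^{K_1m}$ for some constant $K_1$, so $\tilde E(\xi_s-K_1m)_+\le1$. Splitting according to whether $L\le m^\beta$ gives

$$\tilde E\xi_s\le m^\beta(a_s+1)+K_1m\,\tilde P(L>m^\beta)+1=o(m),$$

because $\beta<1/2$.

Replacing $P$ by $\tilde P$ in the definition of $\xi_s$ changes it by at most $K\theta m=o(m)$. So the local gap under $\tilde P$ is $o(m)$, and Lemma 7 applies. The conclusion is uniform because Lemma 7 holds along every sequence of systems. ∎

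### 4.6 Sliding the tilted window

Let $\mathcal J_s$ be the information between the source and $\mathbf Y^{s+q-1}$ when stages $1,\dots,s$ are untilted and stages $s+1,\dots,s+q-1$ have tilt $\theta$. We pass from $\mathcal J_{s-1}$ to $\mathcal J_s$ in two moves.

1. Append the output of stage $s+q-1$, with tilt $\theta$. This adds at most $nC(\theta)$.
2. Lower the tilt of stage $s$ from $\theta$ to $0$. By (12) and Lemma 8, this adds $o(\theta m)$ if $s$ is good. For any $s$ it adds at most $K\theta m$.

Also $\mathcal J_0\le Km$ and $I_{\rm tot}\le\mathcal J_N+Km$. All but $o(N)$ stages are good, so (11) gives

$$I_{\rm tot}\le Nn(C-\theta V)+o(\theta Nm)+Km.$$

Compare this with (10), using $N\ge m$. We obtain

$$\lambda\varepsilon\ge(1-o(1))\,\rho\theta V=(1-o(1))\sqrt{\frac{2\beta_0\,\rho V\ln m}{qm}}.$$

Letting $\beta_0\uparrow1/2$ proves Proposition 6. ∎

## 5. Achievability

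This section does not use non-resonance.

### 5.1 Source coding

We need source codes whose redundancy is $o(\sqrt{\ln m/m})$ per symbol.

**Lemma 9.** *For all $R>0$ and all $m$ there is a codebook $\mathcal C\subseteq\mathcal T^m$ with*

$$\ln|\mathcal C|\le mR+K\sqrt m,\qquad E\min_{t\in\mathcal C}d(X^m,t)\le mD(R)+K\sqrt m,$$

*where $K$ does not depend on $R$.*

*Proof.* We use a standard variance bound. If changing one coordinate changes a function $f$ by at most $d_{\max}$, then $\mathrm{Var}f(X^m)\le Km$. Indeed, two copies of the chain can be coupled to meet in bounded expected time, so the Doob martingale of $f$ has bounded increments.

By ignoring $O(\sqrt m)$ symbols we may assume $m=\ell^2$. Splitting a long word into blocks of length $\ell$ loses at most $\ln|\mathcal X|$ of mutual information per boundary. Hence $D_\ell(R+\ell^{-1}\ln|\mathcal X|)\le D(R)$, as in [16].

Let $\omega$ be the output law of a test channel attaining the left side. Put $\Omega=\omega^{\otimes\ell}$ and $r=mR+\ell\ln|\mathcal X|$. For $u>0$ define

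$$f_x(u)=-u\ln E_\Omega e^{-d(x,T)/u}-ur=\min_{\mu\ll\Omega}\big\{E_\mu d(x,T)+u(\mathrm{KL}(\mu\|\Omega)-r)\big\}.$$

This function is concave and extends continuously to $u=0$. Taking $\mu$ to be the product of the test channels shows that $\bar f(u)=Ef_X(u)\le mD(R)$.

Let $\delta(x)=\max_{u\ge0}f_x(u)$. Since $f_x(0)\ge0$ and $f_x(u)\le md_{\max}-ur$, the maximum is attained in $[0,u_1]$, where $u_1=md_{\max}/r$.

*Claim 1: $\delta(X)\le mD(R)+K\sqrt m$ with probability at least $1/2$.*

Let $u_0$ maximize $\bar f$ on $[0,u_1]$. For a large constant $K_2$, let $[u_-,u_+]$ be the subinterval on which $\bar f\ge\bar f(u_0)-3K_2\sqrt m$. Consider five points: $u_-$, $u_0$, $u_+$, and the midpoints of $[u_-,u_0]$ and $[u_0,u_+]$. By the variance bound, with probability at least $1/2$ we have $|f_X-\bar f|\le K_2\sqrt m$ at all five.

On this event, concavity places a maximizer of $f_X$ in $[u_-,u_+]$. A concave function on an interval is at most twice its midpoint value minus its smaller endpoint value. Applying this to the two subintervals gives $\delta(X)\le\bar f(u_0)+6K_2\sqrt m$.

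*Claim 2: with $a=\ell d_{\max}$, every $x$ satisfies*

$$\Omega\{t:d(x,t)\le\delta(x)+8a\}\ge e^{-r}/(4\sqrt\ell).$$

A sum of $\ell$ independent variables in $[0,a]$ lies within $4a$ of its mean with probability at least $1/(4\sqrt\ell)$. If its standard deviation $\sigma$ is at most $2a$, this follows from Chebyshev's inequality. Otherwise the Berry–Esseen theorem gives probability at least $2\Phi(4a/\sigma)-1-1.6a/\sigma\ge0.3a/\sigma$.

This proves the claim when $E_\Omega d(x,T)\le\delta(x)+4a$. Otherwise choose $u>0$ so that $d(x,T)$ has mean $\delta(x)+4a$ under the product measure $\Omega_u\propto\Omega e^{-d(x,\cdot)/u}$. This is possible because the mean tends to $f_x(0)\le\delta(x)$ as $u\to0$.

The event $\delta(x)\le d(x,T)\le\delta(x)+8a$ has $\Omega_u$-probability at least $1/(4\sqrt\ell)$. On this event,

$$\ln\frac{d\Omega_u}{d\Omega}=r+\frac{f_x(u)-d(x,T)}u\le r .$$

Claim 2 follows.

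Now draw $\lceil4\sqrt\ell\,e^r\rceil$ independent codewords from $\Omega$. By the two claims, some resulting codebook has $\min_td(X,t)\le mD(R)+K\sqrt m$ with probability at least $1/4$. The variance bound, applied to $\min_td(X,t)$, turns this into the stated bound on the mean. ∎

### 5.2 Channel coding

We use Gallager's random coding bound [17, §5.6]. Suppose the sent word has length $n'$ and is i.i.d. from a capacity-achieving input law. Suppose there are at most $e^{n'(C-\kappa)}$ competing words, each with the same law and independent of the sent word and the output. Then, for every $u\in[0,1]$, some competitor is at least as likely as the sent word with probability at most

$$\exp\{-n'[E_0(u)-u(C-\kappa)]\},\qquad\text{where } E_0(u)=uC-\tfrac12u^2V+O(u^3).$$

Taking $u=\kappa/V$ gives the bound $e^{-n'E_\kappa}$, with $E_\kappa=\kappa^2/(2V)+O(\kappa^3)$.

Fix $q$, and put $n=\lfloor\rho m\rfloor$ and $\kappa=\sqrt{V\ln m/(qn)}$. Then $e^{-qnE_\kappa}=O(m^{-1/2})$. By Lemma 9, each source block of length $m$ can be described by one of at most $e^{n(C-\kappa)}$ indices, with distortion per symbol at most

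$$D\big(\rho C-\rho\kappa-O(m^{-1/2})\big)+O(m^{-1/2})=D^*+\frac{1+o(1)}\lambda\sqrt{\frac{\rho V\ln m}{qm}}.\tag{16}$$

**Block codes.** Take $q=1$ and $m=k$, and send the index with a random code. Decoding errors add $O(k^{-1/2})$ to (16). Some deterministic code does at least as well as the average.

**Real-time codes.** We use a random tree code, as in [12, 13]. Assign an independent random word of length $n$ to every finite sequence of indices. In slots $sm+1,\dots,(s+1)m$, send the word assigned to the first $s$ indices. At the end of slot $(s+q)m$, the receiver finds the most likely path of length $s+q-1$ and reads off its $s$th index. The delay is less than $(q+1)m$.

If that index is wrong, the chosen path differs from the true one on exactly its last $l$ branches, for some $l\ge q$. There are at most $e^{l\,n(C-\kappa)}$ such paths. So the error probability is at most

$$\sum_{l\ge q}e^{-l\,nE_\kappa}=O(m^{-1/2}).$$

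Restart the tree every $m$ blocks, and abandon the last $q-1$ indices of each period. This adds $O(1/m)$ to the distortion. Choose a tree that does at least as well as the average and use it in every period. The resulting system is deterministic, has finite memory, and attains (16).

Finally, take $m=\lfloor\Delta/(q+1)\rfloor$, let $\Delta\to\infty$, and then let $q\to\infty$. Together with Proposition 6, this proves Theorem 1. ∎
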